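\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}

\newcommand{\bbA}{{\mathbb{A}}}
\newcommand{\bbF}{{\mathbb{F}}}
\newcommand{\bbQ}{{\mathbb{Q}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\calC}{{\mathcal{C}}}
\newcommand{\calF}{{\mathcal{F}}}
\newcommand{\calH}{{\mathcal{H}}}
\newcommand{\calK}{{\mathcal{K}}}
\newcommand{\calN}{{\mathcal{N}}}
\newcommand{\End}{{\mathrm{End}}}
\newcommand{\tr}{{\mathrm{tr}}}
\newcommand{\vol}{{\mathrm{vol}}}

\numberwithin{equation}{section}

\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Assumptions}[equation]{Assumptions}

\title[Newforms via Schur's Lemma]
{On the Existence of Newforms for an almost Simple Lie Group via Schur's Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
In this paper we give a short proof of the theorem of Moy and Mui\'c that the
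space of cuspidal newforms for a congruence subgroup of an almost simple Lie
group has infinitely many irreducible summands. We show that an infinite
dimensional space of Hecke operators acts faithfully on the newforms, and we
apply Schur's lemma. Principal congruence subgroups of $SL_M(\bbR)$ are treated
as an example.
\end{abstract}

\maketitle

\section{Introduction}

To show that a non-compact arithmetic quotient carries many cusp forms is an old
problem in the theory of automorphic forms (\cite{Sel}, \cite{LM},
\cite{Mueller}, \cite{LV}). Moy and Mui\'c \cite{MM} proved that, under a local
hypothesis, there are many even after the forms of lower level have been
discarded. Their proof rests on the spectral theory of compactly supported
Poincar\'e series developed in \cite{Muic}. In this paper we give a proof which
does without that theory.

\medskip

Let $G$ be a simply connected, absolutely almost simple algebraic group over
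$\bbQ$ for which $G_\infty := G(\bbR)$ is non-compact, and let $\bbA_f$ be the
ring of finite adeles of $\bbQ$. We regard $G(\bbQ)$ as a subgroup of both
$G_\infty$ and $G(\bbA_f)$. An open compact subgroup $L\subset G(\bbA_f)$
determines the congruence subgroup
$$
\Gamma_L \ := \ G(\bbQ)\cap L,
$$
which is discrete in $G_\infty$. Throughout, $U$ stands for the unipotent
radical of a proper $\bbQ$--parabolic subgroup of $G$. The space
$L^2_{cusp}(\Gamma_L\backslash G_\infty)$, in which the cusp forms are dense,
consists of the $\varphi\in L^2(\Gamma_L\backslash G_\infty)$ such that, for
every $U$,
$$
\int_{(U(\bbR)\cap\Gamma_L)\backslash U(\bbR)}\varphi(ug)\,du \ = \ 0
\quad\text{for almost all } g\in G_\infty .
$$
The group $G_\infty$ acts on it by right translations.

\medskip

Let $\calF$ be a finite family of open compact subgroups of $G(\bbA_f)$ subject
to the following conditions.

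\begin{Assumptions}\label{assumptions} \
\begin{itemize}
\item[(i)] Some $L_{\min}\in\calF$ is contained in every member of $\calF$.
\item[(ii)] Every $L\in\calF$ is a product $\prod_p L_p$, with
$L_p=G(\bbZ_p)$ for almost all $p$.
\item[(iii)] We are given a non-empty finite set $T$ of primes and, for each
$p\in T$, a supercuspidal representation $\pi_p$ of $G(\bbQ_p)$ with
$\pi_p^{L_{\min,p}}\neq 0$. For each $L\in\calF$ other than $L_{\min}$, we have
$\pi_p^{L_p}=0$ for at least one $p\in T$.
\end{itemize}
\end{Assumptions}

\noindent These are the assumptions of \cite{MM}, except that we do not ask for
a Borel subgroup and a maximal torus over $\bbZ_p$ when $p\in T$.

\begin{Thm}\label{main}
Let $G$ be as above, and let $\calF$ satisfy Assumptions \ref{assumptions}. Let
$\calN$ be the orthogonal complement of
$$
\sum_{\substack{L\in\calF\\ L\neq L_{\min}}}
L^2_{cusp}(\Gamma_L\backslash G_\infty)
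$$
in $L^2_{cusp}(\Gamma_{L_{\min}}\backslash G_\infty)$. Then $\calN$ is a Hilbert
direct sum of infinitely many irreducible unitary representations of
$G_\infty$. Moreover, infinitely many of them are pairwise inequivalent.
\end{Thm}

Theorem \ref{main} is proved in Section \ref{sec-proof}. The idea is to count
endomorphisms of $\calN$. A Hecke operator whose components at $T$ are matrix
coefficients of the $\pi_p$ maps all of
$L^2(\Gamma_{L_{\min}}\backslash G_\infty)$ into $\calN$. Its components outside
$T$ are arbitrary, and this makes $\End_{G_\infty}(\calN)$ infinite dimensional.
By Schur's lemma, that is impossible for a finite sum of irreducible
representations.

\medskip

The proof in \cite{MM} works instead with one carefully chosen vector. A
non-vanishing criterion (\cite{Muic}, Theorem 4.2) supplies a type for a maximal
compact subgroup $K_\infty\subset G_\infty$, and a Poincar\'e series of that
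type with controlled support. The series is expanded in the adelic cuspidal
spectrum, where it has infinitely many components (\cite{Muic}, Proposition 5.3
and Theorem 7.2), and the result is carried back to the real group. None of
these steps is needed here. We use no $K_\infty$--types, no smooth or analytic
vectors, and no automorphic forms on the adele group. One unfolding gives both
cuspidality and orthogonality to the lower levels. We do not pursue the
refinements in \cite{MM} which prescribe a $K_\infty$--type.

\medskip

Several ingredients are borrowed. That a supercuspidal matrix coefficient yields
an operator with cuspidal image is the basis of the simple trace formula (see
\cite{FK}), and the same vanishing underlies the constructions of cusp forms in
\cite{Hen}, \cite{Sh}, \cite{Muic}, and \cite{MM2}. The use of the condition
$\pi_p^{L_p}=0$ to remove the lower levels is due to \cite{MM}. Lindenstrauss
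and Venkatesh (\cite{LV}, Section 2) obtain cusp forms by testing an operator
with cuspidal image on functions of suitable support, much as we do in Lemma
\ref{lem-hecke} (ii). What we add is the passage from existence to infinitude
through the dimension of $\End_{G_\infty}(\calN)$, which we have not seen used
for this purpose.

\medskip

For $G=SL_M$, let $\Gamma(m)$ be the kernel of
$SL_M(\bbZ)\rightarrow SL_M(\bbZ/m\bbZ)$. In Section \ref{sec-slm}, which plays
no part in the proof of the theorem, we recover the main example of \cite{MM}:

\begin{Cor}\label{cor}
Let $G=SL_M$ with $M\ge 2$, and let $n\ge 2$. The forms in
$L^2_{cusp}(\Gamma(n)\backslash G_\infty)$ which are orthogonal to
$L^2_{cusp}(\Gamma(m)\backslash G_\infty)$ for all divisors $m<n$ of $n$ make up
a Hilbert direct sum of infinitely many irreducible unitary representations of
$G_\infty$.
\end{Cor}

\section{Proof of Theorem \ref{main}}\label{sec-proof}

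We abbreviate
$$
L_0:=L_{\min},\qquad \Gamma:=\Gamma_{L_0},\qquad X:=\Gamma\backslash G_\infty .
$$
Discrete groups carry the counting measure. We recall the three standard facts
that we use.

\begin{itemize}
\item[(A)] (\cite{PR}, Chapters 4, 6, and 7.) Strong approximation holds:
$G(\bbQ)$ is dense in $G(\bbA_f)$, and $U(\bbQ)$ is dense in $U(\bbA_f)$. The
quotient $(U(\bbR)\cap\Gamma)\backslash U(\bbR)$ is compact. For almost all
primes $p$, the group $G$ is quasi-split over $\bbQ_p$, so that $G(\bbQ_p)$ is
non-compact.

\smallskip
\item[(B)] (Gelfand and Piatetski-Shapiro; \cite{GGPS}, \cite{HC}.) The space
$L^2_{cusp}(X)$, and hence each of its closed invariant subspaces, is a Hilbert
direct sum of irreducible representations of $G_\infty$ with finite
multiplicities.

\smallskip
\item[(C)] (\cite{Ren}, Chapters IV and VI.) A supercuspidal representation of
$G(\bbQ_p)$ has zero Jacquet module along every proper parabolic subgroup. As
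the center is finite, it is a direct sum of irreducible ones, and each of these
has compactly supported matrix coefficients and an invariant inner product.
\end{itemize}

\noindent By (C), we may take the $\pi_p$ to be irreducible and unitary.

\medskip

Let $\calH$ be the space of compactly supported, $L_0$--bi-invariant functions
on $G(\bbA_f)$. For $h\in\calH$, put $h^*(x):=\overline{h(x^{-1})}$, and define
the Hecke operator
\begin{equation}\label{hecke}
R(h)\psi(g) \ := \ \sum_{\gamma\in\Gamma\backslash G(\bbQ)}
h(\gamma)\,\psi(\gamma g),\qquad \psi\in L^2(X).
\end{equation}
The sum is finite, since $\Gamma\backslash G(\bbQ)$ injects into
$L_0\backslash G(\bbA_f)$. The function $R(h)\psi$ is again left
$\Gamma$--invariant, and $R(h)$ commutes with right translations. The first
lemma is classical.

\begin{Lem}\label{lem-hecke} Let $h\in\calH$. Then:
\begin{itemize}
\item[(i)] $R(h)$ is a bounded operator on $L^2(X)$, with adjoint $R(h^*)$.
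\item[(ii)] If $h\neq 0$, then $R(h)\neq 0$.
\end{itemize}
\end{Lem}

\begin{proof}
On $G(\bbQ)$, the function $h$ is a finite linear combination of characteristic
functions of double cosets $\Gamma\alpha\Gamma$. Let $R_\alpha$ be the operator
which \eqref{hecke} attaches to one of them. The group
$\Gamma':=\Gamma\cap\alpha^{-1}\Gamma\alpha$ has finite index in $\Gamma$ and in
$\alpha^{-1}\Gamma\alpha$, and
$R_\alpha\psi(g)=\sum_{\eta\in\Gamma'\backslash\Gamma}\psi(\alpha\eta g)$. Hence
$$
\langle R_\alpha\psi,\varphi\rangle \ = \
\int_{\Gamma'\backslash G_\infty}\psi(\alpha g)\,\overline{\varphi(g)}\,dg .
$$
The Cauchy--Schwarz inequality shows that $R_\alpha$ is bounded, and the
substitution $g\mapsto\alpha^{-1}g$ shows that $R_\alpha^*=R_{\alpha^{-1}}$.
This gives (i).

For (ii), use (A) to find $\gamma_0\in G(\bbQ)$ with $h(\gamma_0)\neq0$. The
cosets $\Gamma\gamma$ with $h(\gamma)\neq 0$ are finitely many distinct points
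of $X$. Take $\psi\in C_c(X)$ equal to $1$ at $\Gamma\gamma_0$ and to $0$ at the
others. Then $R(h)\psi$ is continuous, and $R(h)\psi(1)=h(\gamma_0)\neq 0$.
\end{proof}

We now choose the functions $h$. For $p\in T$, fix a non-zero
$v_p\in\pi_p^{L_{0,p}}$ and set
$$
c_p(x) \ := \ \langle\pi_p(x)v_p,v_p\rangle .
$$
This function is non-zero, compactly supported, $L_{0,p}$--bi-invariant, and
equal to $c_p^*$. Write $G(\bbA_f)=G^T\times\prod_{p\in T}G(\bbQ_p)$. Let
$\calC\subset\calH$ be the space of all functions
$$
h \ = \ h'\otimes\bigotimes_{p\in T}c_p ,
$$
where $h'$ is a compactly supported function on $G^T$ which is bi-invariant
under $\prod_{p\notin T}L_{0,p}$.

\begin{Lem}\label{lem-local}
The space $\calC$ is infinite dimensional and stable under $h\mapsto h^*$. If
$J=U(\bbA_f)$, or if $J=L\in\calF$ with $L\neq L_0$, then
$$
\int_J h(xy)\,dy \ = \ 0\qquad\text{for all } h\in\calC,\ x\in G(\bbA_f).
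$$
\end{Lem}

\begin{proof}
By (A), the group $G^T$ is non-compact, so it has infinitely many double cosets
modulo a compact subgroup. Thus $\dim\calC=\infty$. Stability follows from
$c_p^*=c_p$.

By Fubini's theorem, it remains to find one $p\in T$ such that
\begin{equation}\label{local}
\int_{J_p}c_p(xy)\,dy \ = \ 0\qquad\text{for all } x\in G(\bbQ_p),
\end{equation}
where $J_p$ is the factor of $J$ at $p$. The integral is the value at $w=v_p$ of
the $J_p$--invariant linear form
$w\mapsto\int_{J_p}\langle\pi_p(xy)w,v_p\rangle\,dy$ on $\pi_p$. If
$J=U(\bbA_f)$, then for any $p\in T$ this form factors through a Jacquet module,
which is zero. If $J=L$, it factors through the projection onto $\pi_p^{L_p}$,
which is zero for some $p\in T$ by assumption.
\end{proof}

\begin{Lem}\label{lem-image}
If $h\in\calC$, then $R(h)$ maps $L^2(X)$ into $\calN$.
\end{Lem}

\begin{proof}
Since $R(h)$ is bounded and $\calN$ is closed, it is enough to consider
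$F:=R(h)\psi$ with $\psi\in C_c(X)$. Write
$\psi(g)=\sum_{\eta\in\Gamma}\phi(\eta g)$ with $\phi\in C_c(G_\infty)$. Then
$F$ is continuous, and
$$
F(g) \ = \ \sum_{\gamma\in G(\bbQ)}h(\gamma)\,\phi(\gamma g).
$$
We treat together the two cases
$$
(H,\Lambda,J) \ = \ \big(U(\bbR),\,U(\bbQ),\,U(\bbA_f)\big)
\qquad\text{and}\qquad
(H,\Lambda,J) \ = \ (\Gamma_L,\,\Gamma_L,\,L),
$$
where $L\in\calF$, $L\neq L_0$. Put $\Delta:=H\cap\Gamma=\Lambda\cap L_0$. In
both cases, $\Delta\backslash H$ is compact and $\Lambda$ is dense in $J$, by
(A). For $g\in G_\infty$, we unfold:
\begin{align*}
\int_{\Delta\backslash H}F(ug)\,du
\ &= \ \sum_{\gamma\in G(\bbQ)/\Delta}h(\gamma)\int_H\phi(\gamma ug)\,du\\
&= \ \sum_{\gamma\in G(\bbQ)/\Lambda}
\Big(\sum_{\lambda\in\Lambda/\Delta}h(\gamma\lambda)\Big)
\int_H\phi(\gamma ug)\,du .
\end{align*}
The convergence is absolute, because with $|h|$ and $|\phi|$ in place of $h$ and
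$\phi$ the left side is still the integral of a continuous function over a
compact space. By density, $\Lambda/\Delta=J/(J\cap L_0)$. So the sum in
parentheses is $\vol(J\cap L_0)^{-1}\int_Jh(\gamma y)\,dy$, which is zero by
Lemma \ref{lem-local}. Therefore
$$
\int_{\Delta\backslash H}F(ug)\,du \ = \ 0\qquad\text{for all } g\in G_\infty .
$$
In the first case, this says that $F$ is cuspidal. In the second, it says that
$\sum_{\eta\in\Gamma\backslash\Gamma_L}F(\eta g)=0$, and so for every
$\varphi\in L^2(\Gamma_L\backslash G_\infty)$,
$$
\langle F,\varphi\rangle \ = \ \int_{\Gamma_L\backslash G_\infty}
\Big(\sum_{\eta\in\Gamma\backslash\Gamma_L}F(\eta g)\Big)
\overline{\varphi(g)}\,dg \ = \ 0 .
$$
Hence $F\in\calN$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{lem-image}, we have a linear map
$$
\calC\longrightarrow\End_{G_\infty}(\calN),\qquad h\mapsto R(h)|_{\calN}.
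$$
It is injective. Indeed, suppose $R(h)$ vanishes on $\calN$. The image of
$R(h)^*=R(h^*)$ lies in $\calN$, so $R(h)R(h)^*=0$. Then $R(h)=0$, and $h=0$ by
Lemma \ref{lem-hecke}. Consequently, $\End_{G_\infty}(\calN)$ is infinite
dimensional.

By (B), the closed invariant subspace $\calN$ is a Hilbert direct sum of
irreducible representations. If there were only $r<\infty$ summands, Schur's
lemma would give $\dim\End_{G_\infty}(\calN)\le r^2$. So there are infinitely
many. As the multiplicities are finite, they fall into infinitely many
equivalence classes.
\end{proof}

\section{The case of $SL_M$}\label{sec-slm}

In this section $G=SL_M$ with $M\ge2$. For $j\ge 0$, let $\calK_{p,j}$ be the
kernel of $SL_M(\bbZ_p)\rightarrow SL_M(\bbZ/p^j\bbZ)$; thus
$\calK_{p,0}=SL_M(\bbZ_p)$. The representations $\pi_p$ entered Section
\ref{sec-proof} only through the functions $c_p$, and here such functions can be
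written down directly. For $e\ge 2$, the character in the next lemma is the one
used in \cite{MM}.

\begin{Lem}\label{lem-slm}
Let $e\ge1$. The finite group $\calK_{p,e-1}/\calK_{p,e}$ has a non-zero finite
dimensional representation $\sigma$ such that, for every $U$, no non-zero vector
is fixed by $U(\bbQ_p)\cap\calK_{p,e-1}$.
\end{Lem}

\begin{proof}
By the Iwasawa decomposition, $U(\bbQ_p)$ is conjugate under $SL_M(\bbZ_p)$ to a
standard block upper triangular unipotent group. So the image of
$U(\bbQ_p)\cap\calK_{p,e-1}$ modulo $p^e$ is $1+p^{e-1}\mathfrak n$, where
$\mathfrak n$ is the nilradical of a proper parabolic subalgebra
$\mathfrak p\subset\mathfrak{gl}_M(\bbF_p)$.

If $e=1$, let $\sigma$ be the restriction to $SL_M(\bbF_p)$ of a cuspidal
representation of $GL_M(\bbF_p)$; these exist for all $M$ and $p$ by
\cite{Green}. If $e\ge2$, choose $Y\in\mathfrak{gl}_M(\bbF_p)$ with irreducible
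characteristic polynomial, and let $\sigma$ be the character
$$
1+p^{e-1}A \ \mapsto \ \exp\big(2\pi i\,\tr(AY)/p\big).
$$
The annihilator of $\mathfrak n$ under the trace form is $\mathfrak p$, and
$Y\notin\mathfrak p$ because $Y$ preserves no proper non-zero subspace of
$\bbF_p^M$. Thus $\sigma$ is non-trivial on $1+p^{e-1}\mathfrak n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\calF$ consist of the groups $K_m:=\prod_p\calK_{p,\nu_p(m)}$ with
$m\mid n$, where $\nu_p$ is the $p$--adic valuation. Then
$\Gamma_{K_m}=\Gamma(m)$ and $L_{\min}=K_n$. Let $T$ be the set of primes
dividing $n$. For $p\in T$ and $e=\nu_p(n)$, take $\sigma$ from Lemma
\ref{lem-slm}, and let $c_p$ be $\tr\,\sigma$ on $\calK_{p,e-1}$ and zero
elsewhere. It is non-zero, compactly supported, $\calK_{p,e}$--bi-invariant, and
equal to $c_p^*$.

Suppose that $J_p=U(\bbQ_p)$, or that $J_p=\calK_{p,j}$ with $j<e$. The open
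compact subgroup $B:=J_p\cap\calK_{p,e-1}$ of $J_p$ fixes no non-zero vector of
$\sigma$, so $\int_Bc_p(xy)\,dy=0$ for all $x\in G(\bbQ_p)$. Summing over
$J_p/B$, we obtain \eqref{local}. Every divisor $m<n$ of $n$ has
$\nu_p(m)<\nu_p(n)$ for some $p\in T$. Hence Lemma \ref{lem-local} holds for
these $c_p$, and the rest of Section \ref{sec-proof} applies without change.
\end{proof}

\end{document}
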